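\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\TT}{\mathsf{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Strong exceptional sequences of line bundles]
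      {Strong Exceptional Sequences of Line Bundles\\
       and Two-Step Blow-Ups of Hirzebruch Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Hille and Perling that a rational surface other than $\IP^2$ has a full strong exceptional sequence of line bundles if and only if it arises from a Hirzebruch surface by two rounds of blowing up points. We also classify these sequences: up to spherical twists and reordering, they are standard augmentations. In particular, every strong exceptional sequence of line bundles of maximal length is full. Without strongness the classification fails on a toric surface, contrary to a conjecture of Hochenegger.
\end{abstract}

\subjclass[2020]{14F08, 14J26, 14M25, 18G80}
\keywords{Rational surface, tilting bundle, toric system, spherical twist}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

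\section*{Introduction}

\noindent
This article determines the smooth projective surfaces that have a tilting bundle which is a direct sum of line bundles. King \cite{King} expected such a bundle on every smooth complete toric variety. Hille and Perling found a toric surface without one \cite{HP1}, and went on to settle the question for all toric surfaces \cite{HP2}. Their conjecture, recorded as \cite[Conjecture~1.1]{EXZ2}, is that the toric answer holds for all rational surfaces.

We classify the surfaces in Theorem~\ref{thm:surfaces}, and the sequences of line bundles in Theorem~\ref{thm:sequences}. Call $X$ a \emph{two-step blow-up} of $X_0$ if there are morphisms $X\to X_1\to X_0$, each of which blows up a finite, possibly empty, set of distinct points. The two results combine to the following statement.

\begin{theorem*}
Let $X$ be a smooth projective rational surface over an algebraically closed field.
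\begin{enumerate}
\item $X$ has a full strong exceptional sequence of line bundles if and only if it is $\IP^2$ or a two-step blow-up of a Hirzebruch surface.
\item Every strong exceptional sequence of $\rk K_0(X)$ line bundles becomes a standard augmentation after spherical twists along $(-2)$-curves and a reordering. Each twist takes line bundles of the sequence to line bundles.
\item Every strong exceptional sequence of $\rk K_0(X)$ line bundles is full.
\end{enumerate}
\end{theorem*}

The `if' part of (1) is \cite[Theorem~5.9]{HP2}; we prove the rest. To a sequence we attach a divisor class $N$, which numerically looks like the pull-back of a fibre of a Hirzebruch surface, of a line in the plane, or of a plane section of a quadric; see Section~\ref{sec:types}. This class need not be nef. However, a curve on which it is negative turns out to be a $(-2)$-curve, and the line bundles have only two consecutive degrees on it. Hence a spherical twist preserves the line bundles and lowers the degree of $N$; see Section~\ref{sec:twisting}. Once $N$ is nef, we read off the blow-down of $X$ from the $(-1)$-classes orthogonal to $N$; see Section~\ref{sec:blowing-down}.

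Earlier work approached (1) through a second conjecture of Hille and Perling: that full strong sequences are standard augmentations after reordering alone. This is known for toric surfaces \cite{HP2}, for del Pezzo surfaces \cite{EL}, for cyclic strong sequences \cite{EXZ2} and, with computer assistance, for weak del Pezzo surfaces of degree at least $3$ \cite{EXZ1}. But Elagin, Xu and Zhang found a counterexample in degree $2$ \cite{EXZ2}, which left (1) open. So the twists in (2) are necessary.

Hochenegger \cite{Hoch} was the first to turn sequences of line bundles into augmentations by spherical twists, starting from an example of \cite{HI}. He conjectured that this can be done for every exceptional sequence of line bundles of maximal length on a toric surface. Proposition~\ref{prop:counterexample} disproves this, so strongness is necessary in (2). Reductions to a standard sequence by twists also appear in \cite{IOU}, for the surface $\IF_2$, and in \cite{HPl}, for modules over the Auslander algebra of $\kk[x]/(x^t)$. The latter proof, like ours in Subsection~\ref{sub:descent}, uses twists that stay inside an abelian category and lower an integer invariant.

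Statement (3) is the case of strong sequences of line bundles in the fullness conjecture of \cite[\S1]{EXZ1}. For weak del Pezzo surfaces of degree at least $2$, it follows from \cite{Kuleshov}. Again strongness is necessary: Krah's non-full sequence \cite{Krah} consists of line bundles. Finally, rationality is no restriction in (1). A surface with a full strong exceptional sequence of line bundles is rational by \cite{BS}; see \cite{Zhang} and \cite{LZ} for generalisations, the latter in any characteristic.

\subsubsection*{Conventions}
The ground field $\kk$ is algebraically closed, of arbitrary characteristic. Throughout, $X$ is a smooth projective rational surface with canonical class $K$, and $n:=\rk K_0(X)=\rk\Pic(X)+2$, so that $K^2=12-n$. Curves are reduced and irreducible. A \emph{$(-m)$-curve} is a smooth rational curve of square $-m$, and a \emph{$(-1)$-class} is a class $e\in\Pic(X)$ with $e^2=K\cdot e=-1$. We abbreviate $H^i(D):=H^i(X,\cO(D))$, and similarly for $h^i$ and $\chi$. If $\rho^2=-2$, then $s_\rho(D):=D+(D\cdot\rho)\rho$ is the reflection in $\rho$. The \emph{exceptional classes} of a composition of point blow-ups are the total transforms of the exceptional curves of the single blow-ups. They are pairwise orthogonal $(-1)$-classes.

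A sequence $(L_1,\ldots,L_m)$ of line bundles on $X$ is \emph{exceptional} if $\Ext^p(L_j,L_i)=0$ for all $p$ and all $i<j$. It is \emph{strong} if moreover $\Ext^p(L_i,L_j)=0$ for all $p>0$ and all $i,j$, and \emph{full} if it generates $\Db(X)$. A full sequence has length $n$. We write \emph{strong sequence} for a strong exceptional sequence of $n$ line bundles; fullness is not assumed.

\section{Toric systems and their basic properties}

\subsection{The toric surface of a sequence}
Let $\cL=(L_1,\ldots,L_n)$ be an exceptional sequence with $L_i=\cO(D_i)$. Its \emph{toric system} $A=(A_1,\ldots,A_n)$ is given by
\[ A_i := D_{i+1}-D_i \quad\text{for } i<n, \qquad A_n := -K-(A_1+\cdots+A_{n-1}) . \]

\begin{definition}
A \emph{segment} of $\cL$ is a class $D_j-D_i=A_i+\cdots+A_{j-1}$ with $1\leq i<j\leq n$. Note that the entry $A_n$ is never involved.
\end{definition}

A segment $G$ has $\chi(-G)=0$, so Riemann--Roch gives
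\begin{equation} \label{eq:RR}
  G^2+K\cdot G=-2, \qquad \chi(G)=-K\cdot G=G^2+2 .
\end{equation}
By Serre duality, the same holds for $-K-G$. It follows that $A_i\cdot A_j=1$ for cyclically adjacent $i,j$, and $A_i\cdot A_j=0$ for all other $i\neq j$. Then $\sum A_i^2=K^2-2n=12-3n$. These numerical properties are the hypotheses of \cite[Proposition~2.7]{HP2}, which yields:

\begin{proposition}[Hille--Perling] \label{prop:toric}
There are a smooth projective toric surface $Y$, with cycle of invariant curves $Y_1,\ldots,Y_n$, and an isometry $\Pic(Y)\cong\Pic(X)$ sending $Y_i$ to $A_i$ for all $i$.
\end{proposition}

We identify the two lattices; their canonical classes then agree. The words `effective' and `nef' refer to $X$, unless we mention $Y$.

If $\cL$ is strong, then $h^0(G)=\chi(G)$ for all segments, and \eqref{eq:RR} becomes
\begin{equation} \label{eq:h0}
  h^0(G) = G^2+2 = \sum_{l=i}^{j-1}(A_l^2+2) \qquad\text{for } G=D_j-D_i .
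\end{equation}
In particular, $A_l^2\geq-2$ for $l<n$. A segment is effective as soon as one of its entries has square at least $-1$. Otherwise it has square $-2$, and neither the segment nor its negative is effective.

\subsection{Reordering} \label{sub:reordering}
Let $\cL$ be a strong sequence, and suppose $A_i^2=-2$ for some $i<n$. Then there are no morphisms or extensions between $L_i$ and $L_{i+1}$. Exchanging these two bundles gives a strong sequence with toric system $s_{A_i}A$, where the reflection is applied to every entry. More generally, if $w$ is a product of such reflections $s_{A_i}$, then $wA$ is the toric system of a reordering of $\cL$ which is again a strong sequence. This follows by induction from $ws_{A_i}A=s_{wA_i}wA$.

\subsection{Augmentations}
The following notions are from \cite[\S5]{HP2}. Here toric systems are considered up to rotation of their entries.

Let $X\to X'$ be the blow-up of a point, with exceptional curve $E$. An \emph{augmentation} of a toric system on $X'$ is obtained by pulling it back, inserting $E$ between two cyclically adjacent entries, and subtracting $E$ from both of them. A \emph{standard augmentation} is the result of finitely many augmentations, starting from
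\begin{itemize}
\item $(h,h,h)$ on $\IP^2$, where $h$ is the class of a line, or
\item $(f,\sigma,f,\sigma')$ on a Hirzebruch surface, where $f$ is the fibre class of a ruling.
\end{itemize}
An exceptional sequence whose toric system is a standard augmentation is full; see Appendix~\ref{app:full}.

\subsection{Degrees on a fixed component}
The next lemma is where the vanishing of all higher extensions is used.

\begin{lemma} \label{lem:degrees}
Let $\cL$ be a strong sequence, $G$ an effective segment, and $C$ a curve with $G\cdot C<0$. Then
\begin{enumerate}
\item $C\cong\IP^1$ and $C^2<0$.
\item The degrees $D_1\cdot C,\ldots,D_n\cdot C$ take exactly two values, and these are consecutive. In particular, every segment has degree $-1$, $0$ or $1$ on $C$.
\item If $C^2=-1$, then $C=G$ in $\Pic(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=D_j-D_i$ and choose $Z\in|G|$. As $Z\cdot C<0$, the curve $C$ is a component of $Z$, and $C^2<0$. Fix any $l$, and let $M$ be one of the classes $D_l-D_i$ and $D_j-D_l$. Then $M-G$ is $D_l-D_j$ or $D_i-D_l$, respectively. Since $\cL$ is strong exceptional, $H^1(M)=0$ and $H^2(M-G)=0$. The sequence
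\[ 0\to\cO(M-G)\to\cO(M)\to\cO_Z(M)\to0 \]
gives $H^1(\cO_Z(M))=0$. On the one-dimensional scheme $Z$, this vanishing passes to quotient sheaves. So
\begin{equation} \label{eq:vanishing}
  H^1(\cO_{Z'}(M))=0 \qquad\text{for all divisors } 0<Z'\leq Z .
\end{equation}

(1) Take $M=0$ and $Z'=C$.

(2) With $Z'=C\cong\IP^1$, we get $M\cdot C\geq-1$, that is,
\[ D_i\cdot C-1 \leq D_l\cdot C \leq D_j\cdot C+1 \qquad\text{for all } l. \]
The claim follows because $D_j\cdot C<D_i\cdot C$.

(3) We have $G\cdot C=-1$ by (2), and $K\cdot C=-1$. For $Z':=Z-C$, this gives $Z'^2=G^2+1$ and $K\cdot Z'=K\cdot G+1$. Hence $\chi(\cO_{Z'})=-\frac12(Z'^2+K\cdot Z')=0$ by \eqref{eq:RR}. If $Z'$ were non-zero, then \eqref{eq:vanishing} with $M=0$ would give $\chi(\cO_{Z'})\geq1$.
\end{proof}

\section{The four types of strong sequences} \label{sec:types}

\noindent
In this section, $\cL$ is a strong sequence. We describe its toric surface $Y$, using only the inequalities $A_l^2\geq-2$ for $l<n$. The possible self-intersection numbers have been listed in \cite[\S5]{EXZ1}. We need a different grouping of the cases, and give a direct proof.

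\subsection{Fibres and arms}
Given a class $N$ and classes $e_1,\ldots,e_r$ with $r\geq1$, consider the following strings of classes:
\begin{align*}
 \text{(a)}\quad & (N), \\
 \text{(b)}\quad & (N-e_1,\ e_1-e_2,\ \ldots,\ e_{r-1}-e_r,\ e_r), \\
 \text{(c)}\quad & (N-e_1-\cdots-e_r,\ e_r,\ e_{r-1}-e_r,\ \ldots,\ e_1-e_2).
\end{align*}
We call each of them an \emph{$N$-arm}, and $\{e_1,\ldots,e_r\}$ its \emph{block}; the block of (a) is empty. On a toric surface, (b) and (c) arise from an invariant curve of class $N$ by $r$ blow-ups over one of its two fixed points. In (b), each centre lies on the strict transform of the other invariant curve through that point. In (c), each centre lies on the strict transform of the curve itself.

\begin{proposition} \label{prop:types}
There are a toric birational morphism $Y\to Y_0$ and a class $N\in\Pic(Y_0)\subseteq\Pic(Y)$ such that $(A_1,\ldots,A_{n-1})$, read forwards or backwards, has one of the following types.
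\begin{enumerate}
\item[(R)] $Y_0$ is a Hirzebruch surface with fibre class $N$. The string consists of two $N$-arms, each read forwards or backwards, with one entry between them. Each arm has form \textup{(a)}, form \textup{(b)}, or form \textup{(c)} with $r=2$.
\item[(P)] $Y_0=\IP^2$ and $N$ is the class of a line. The string consists of an $N$-arm read backwards, followed by an $N$-arm.
\item[(Q)] $Y_0=\IF_2$, with fibre class $f$ and negative section $\rho$, and $N=\rho+2f$. The string consists of $\rho,f$, followed by an $N$-arm.
\item[(S)] $Y_0=\IP^2$ and $N$ is the class of a line. The string is
 \[ (e_2-e_3,\ e_1-e_2,\ N-e_1,\ N,\ N-e_1-e_2-e_3) , \]
 and we call $\{e_1,e_2,e_3\}$ its block.
\end{enumerate}
In each type, the blocks partition the set of exceptional classes of $Y\to Y_0$.
\end{proposition}

\begin{proof}
Let $v_1,\ldots,v_n\in\IZ^2$ be the primitive generators of the rays of $Y$, so that $v_{i-1}+A_i^2v_i+v_{i+1}=0$. We locate $-v_n$ in the fan.

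Suppose first that $-v_n=v_k$. Then $Y$ has a ruling with sections $Y_k$ and $Y_n$, whose invariant fibres are the chains $Y_1,\ldots,Y_{k-1}$ and $Y_{k+1},\ldots,Y_{n-1}$. Each of them arises from a smooth fibre by blowing up fixed points. No centre lies on a $(-2)$-curve of the fibre, as all components end up with square at least $-2$. The first blow-up produces self-intersection numbers $(-1,-1)$. In a chain $(-1,-2,\ldots,-2,-1)$, we may blow up one of the two outer fixed points, which gives a longer chain of this kind. The only other option is the node of $(-1,-1)$. It gives $(-2,-1,-2)$, where no further blow-up is allowed. These fibres are the arms in (R).

Otherwise, $v_n+\alpha v_k+\beta v_{k+1}=0$ for some $1\leq k\leq n-2$ and positive integers $\alpha,\beta$. The rays $v_k,v_{k+1},v_n$ span a complete fan. The morphism to its toric surface contracts the chains $Y_1,\ldots,Y_{k-1}$ and $Y_{k+2},\ldots,Y_{n-1}$. So these chains are negative definite and consist of $(-1)$- and $(-2)$-curves. They cannot contain $(-1,-2,\ldots,-2,-1)$, including $(-1,-1)$, or $(-2,-1,-2)$, since these support classes of square zero. This leaves two possibilities for each chain.
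\begin{itemize}
\item It is empty, or it has exactly one $(-1)$-curve, placed at an end. Then it subdivides a smooth cone.
\item It consists of $s\geq1$ curves of square $-2$. Then its rays, together with the two bounding rays, form an arithmetic progression $u_0,\ldots,u_{s+1}$. Thus $|\det(u_0,u_{s+1})|=s+1$, and this number divides $u_{s+1}-u_0$.
\end{itemize}
In both cases, $|\det(v_n,v_k)|=\beta$ divides $v_k-v_n=(\alpha+1)v_k+\beta v_{k+1}$. So $\beta$ divides $\alpha+1$, and likewise $\alpha$ divides $\beta+1$. Up to reversing the order, $(\alpha,\beta)$ is therefore $(1,1)$, $(2,1)$ or $(2,3)$.

For $(1,1)$, the three rays span the fan of $\IP^2$, and both chains are of the first kind. This is type (P).

For $(2,1)$, the first chain is of the first kind, and the second consists of the single ray $\frac12(v_{k+1}+v_n)=-v_k$. The rays $v_k,v_{k+1},-v_k,v_n$ span the fan of $\IF_2$, in which $v_k$ gives the section of square $2$. This is type (Q), read backwards.

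For $(2,3)$, the chains consist of two $(-2)$-curves and of one, so $k=3$ and $n=6$. In the basis $v_3,v_4$, we have $v_1=(-1,-2)$, $v_2=(0,-1)$, $v_5=(-1,-1)$ and $v_6=(-2,-3)$. Thus $v_3,v_4,v_5$ span the fan of $\IP^2$, and $v_2=v_3+v_5$, $v_1=v_2+v_5$, $v_6=v_1+v_5$. This is type (S).
\end{proof}

\subsection{The class $N$}
We call $N$ the \emph{distinguished class} of $\cL$. Let $V$ be the set of all $(-1)$-classes orthogonal to $N$.

\begin{lemma} \label{lem:N}
The distinguished class and the blocks have these properties.
\begin{enumerate}
\item $K\cdot N<0$, and $N\cdot G\geq0$ for every segment $G$.
\item $N$ is a sum of effective segments.
\item If $e\neq e'$ belong to the same block, then $e-e'$ or $e'-e$ is a segment, and neither of them is effective.
\item In types \textup{(P), (Q), (S)}, the set $V$ consists of the exceptional classes $e$ of $Y\to Y_0$. In type \textup{(R)}, it consists of the classes $e$ and $N-e$.
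\item In types \textup{(R), (P), (Q)}, every member of $V$ is a segment.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The number $K\cdot N$ is $-2$, $-3$ or $-4$, and $N$ is nef on $Y$.

(3) The differences $e_i-e_{i+1}$ are consecutive entries of square $-2$. Now use \eqref{eq:h0}.

(4) The lattice $N^\perp$ is the orthogonal sum of $\bigoplus\IZ e$ with $0$ in types (P) and (S), with $\IZ\rho$ in type (Q), and with $\IZ N$ in type (R). So its classes of square $-1$ are $\pm e$, plus a multiple of $N$ in type (R). The degree of $K$ singles out the stated ones.

(5) In an arm of form (b) or (c), each $e_i$ is a sum of consecutive entries. So is each $N-e_i$ in form (b), and in form (c) with $r=2$.

(2) In type (S), and if there is an arm of form (a) or (b), then $N$ is itself a segment, of non-negative square. Otherwise, take an arm of form (c). Its entries add up to the segment $N-e_2-\cdots-e_r$. This segment and the segments $e_2,\ldots,e_r$ all involve the entry $e_r$, so they are effective.
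\end{proof}

\section{Twisting strong sequences} \label{sec:twisting}

\subsection{Curves on which $N$ is negative}
The surface $X$ may contain curves of very negative square, and these can be fixed components of effective segments. But they do not obstruct the nefness of $N$.

\begin{proposition} \label{prop:minus-two}
Let $\cL$ be a strong sequence with distinguished class $N$, and let $C$ be a curve with $N\cdot C<0$. Then $C$ is a $(-2)$-curve, and the degrees of $L_1,\ldots,L_n$ on $C$ take two consecutive values.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:N}~(2), some effective segment is negative on $C$, so Lemma~\ref{lem:degrees} applies. It gives the claim on degrees, as well as $C\cong\IP^1$, $C^2<0$ and
\begin{equation} \label{eq:bound}
  |G\cdot C|\leq1 \qquad\text{for every segment } G .
\end{equation}
If $C^2=-1$, then $C$ would be a segment, and $N\cdot C\geq0$ by Lemma~\ref{lem:N}~(1). Hence $C^2\leq-2$. Adjunction and Riemann--Roch give $\chi(C)=C^2+2$, so it remains to prove $\chi(C)\geq0$.

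For each exceptional class $e$ of $Y\to Y_0$, put $\mu_e:=e\cdot C$. Then $C=C_0-\sum\mu_ee$ with $C_0\in\Pic(Y_0)$, and
\[ \chi(C)=\chi(Y_0,C_0)-\tfrac12\sum_e\mu_e(\mu_e+1) . \]
It is enough to show that $\mu_e\in\{-1,0\}$ for all $e$, and $\chi(Y_0,C_0)\geq0$.

(R) Both $e$ and $N-e$ are segments, so $-1\leq\mu_e\leq N\cdot C+1$ by \eqref{eq:bound}. If $N\cdot C=-1$, then $\mu_e\in\{-1,0\}$, and $\chi(Y_0,C_0)=0$ because $C_0$ has degree $-1$ on the fibres of $Y_0$.

Suppose $N\cdot C\leq-2$. Then $N$ is not a segment, so both arms have form (c) with $r=2$, and $K^2=4$. The inequalities force $N\cdot C=-2$ and $\mu_e=-1$ for all $e$. Now $C-K$ is orthogonal to $N$ and to all $e$, hence $C=K+cN$ for some integer $c$. Adjunction reads $-2=C^2+K\cdot C=8-6c$, which is impossible.

(P) and (Q). Each $e$ is a segment, so $|\mu_e|\leq1$. Suppose $\mu_e=1$. If the arm of $e$ has form (b), then $N-e$ is a segment of degree at most $-2$. If it has form (c), then Lemma~\ref{lem:N}~(3) and \eqref{eq:bound} give $\mu_{e_i}\geq0$ for all members $e_i$ of its block. Then the segment $N-e_1-\cdots-e_r$ has degree at most $-2$. Both contradict \eqref{eq:bound}, hence $\mu_e\in\{-1,0\}$.

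In type (P), we have $\chi(\IP^2,\cO(d))=\frac12(d+1)(d+2)\geq0$ for every $d\in\IZ$. In type (Q), the segments $f$ and $\rho+f$ add up to $N$, so one of them has degree $-1$ on $C$. Riemann--Roch on $\IF_2$ gives
\[ \chi(Y_0,C_0)=(f\cdot C+1)\,((\rho+f)\cdot C+1)=0 . \]

(S) Here $N$ is a segment, so $N\cdot C=-1$. The classes $2N-e_i$ are segments for $i=1,2,3$, so $\mu_{e_i}\leq-1$. Then the segment $N-e_1-e_2-e_3$ has degree at least $2$. This contradicts \eqref{eq:bound}, so there is no such curve $C$ in this type.
\end{proof}

\subsection{Making $N$ nef} \label{sub:descent}
For a $(-2)$-curve $C$ and $a\in\IZ$, we write $\TT_{C,a}$ for the spherical twist along $\cO_C(a)$; see Appendix~\ref{app:twists}.

\begin{theorem} \label{thm:nef}
Let $\cL$ be a strong sequence. There are $m\geq0$, $(-2)$-curves $C_1,\ldots,C_m$ and integers $a_1,\ldots,a_m$ with the following property. All of
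\[ \cL_0:=\cL, \qquad \cL_j:=\TT_{C_j,a_j}^{-1}(\cL_{j-1}) \quad\text{for } j=1,\ldots,m \]
are strong sequences of line bundles, and the distinguished class of $\cL_m$ is nef.
\end{theorem}

\begin{proof}
Fix an ample class $H$. By Lemma~\ref{lem:N}~(2), $H\cdot N$ is a positive integer, and we use induction on it. If $N$ is not nef, choose a curve $C$ with $N\cdot C<0$. By Proposition~\ref{prop:minus-two}, it is a $(-2)$-curve, and all $L_i$ have degree $a$ or $a+1$ on $C$, for some $a$. By Lemma~\ref{lem:twist}, $\TT_{C,a}^{-1}(\cL)$ consists of line bundles and has toric system $s_CA$. It is strong exceptional because the twist is an autoequivalence.

The new sequence has the same toric surface $Y$; only the isometry of Proposition~\ref{prop:toric} gets composed with $s_C$. So its distinguished class is $s_C(N)=N+(N\cdot C)C$, which has smaller $H$-degree than $N$.
\end{proof}

\begin{example}
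Let $X=\IF_2$, with fibre class $P$ and $(-2)$-curve $C$. The strong sequence
\[ \cL=\big(\cO,\ \cO(P+C),\ \cO(2P+C),\ \cO(3P+2C)\big) \]
has type (R), with $N=P+C$ and $N\cdot C=-1$. Its degrees on $C$ are $0,-1,0,-1$. We get $\TT_{C,-1}^{-1}(\cL)=(\cO,\cO(P),\cO(2P+C),\cO(3P+C))$, whose distinguished class is $P$.
\end{example}

\section{Blowing down} \label{sec:blowing-down}

\subsection{The poset of $(-1)$-classes}
For this subsection, let $N$ be any nef class on $X$ with $K\cdot N<0$, and let $V$ be the set of $(-1)$-classes orthogonal to $N$. We order $V$ by setting $u\leq v$ if $v-u$ is effective or zero.

\begin{lemma} \label{lem:minimal}
Every $v\in V$ is effective, and there is a $(-1)$-curve $E\in V$ with $E\leq v$.
\end{lemma}

\begin{proof}
We have $\chi(v)=1$, and $h^2(v)=h^0(K-v)=0$ because $N\cdot(K-v)<0$. So $v$ is effective. As $K\cdot v<0$, a divisor in $|v|$ has a component $E$ with $K\cdot E<0$. Since $N$ is nef, $N\cdot E=0$. The Hodge index theorem gives $E^2\leq0$, with equality only if $E$ is proportional to $N$. In that case $E\cdot v=0$, and $K\cdot E=-2$ by adjunction. Then $E-v$ belongs to $V$, so it is effective and non-zero. This is impossible as $v-E$ is effective, too. Hence $E^2<0$, and $E$ is a $(-1)$-curve.
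\end{proof}

\begin{lemma} \label{lem:contraction}
Let $R\subseteq V$ be a set of pairwise orthogonal classes which is closed downwards in $V$. Then $R$ is the set of exceptional classes of a birational morphism $X\to X_0$ to a smooth surface. If $R$ contains no chain of three elements, then $X$ is a two-step blow-up of $X_0$.
\end{lemma}

\begin{proof}
The set $R$ is finite, being linearly independent. Its minimal elements are minimal in $V$, hence $(-1)$-curves by Lemma~\ref{lem:minimal}. They are disjoint, so we can contract all of them at once, say by $X\to X_1$.

The class $N$ and the remaining members of $R$ are pulled back from $X_1$. Pull-back preserves intersection numbers and canonical degrees, and a class on $X_1$ is nef, or effective, if and only if its pull-back is. Hence the remaining members of $R$ satisfy the hypotheses on $X_1$, and we repeat. The number of rounds is the largest size of a chain in $R$.
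\end{proof}

\subsection{The surfaces}

\begin{proposition} \label{prop:two-steps}
Let $\cL$ be a strong sequence whose distinguished class $N$ is nef. Then $X$ is a two-step blow-up of a surface $X_0$, and the set $R$ of exceptional classes of $X\to X_0$ is as follows.
\begin{enumerate}
\item In types \textup{(P), (Q), (S)}, we have $R=V$.
\item In type \textup{(R)}, the set $R$ consists of one member of each pair $\{e,N-e\}\subseteq V$.
\end{enumerate}
Moreover, $X_0=\IP^2$ in types \textup{(P), (S)}, and $X_0$ is a Hirzebruch surface in types \textup{(R), (Q)}.
\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:contraction}. By Lemma~\ref{lem:N}~(3), each block is an antichain in $V$.

(1) By Lemma~\ref{lem:N}~(4), the members of $V$ are pairwise orthogonal, and $V$ is the union of at most two blocks. So it has no chain of three elements.

(2) The involution $v\mapsto\bar v:=N-v$ reverses the order of $V$. Now $V$ is the union of the two blocks and their images, so a chain has at most four elements. Let $\hgt(v)$ be the largest size of a chain with top element $v$. We can join a chain with top $v$ to the image of a chain with top $\bar v$. Therefore
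\[ \hgt(v)+\hgt(\bar v)-1\leq4 . \]
Form $R$ by choosing from each pair $\{v,\bar v\}$ the member of smaller height, and either member if the heights agree. All members of $R$ have height at most $2$, so $R$ has no chain of three elements. Members of different pairs are orthogonal. Finally, let $u<v$ with $v\in R$. Then $\bar v<\bar u$, so
\[ \hgt(u)<\hgt(v)\leq\hgt(\bar v)<\hgt(\bar u) , \]
and $u\in R$. Thus $R$ is closed downwards.

In all types, the rational surface $X_0$ has the same Picard rank as $Y_0$. This gives the last claim.
\end{proof}

\begin{theorem} \label{thm:surfaces}
For a smooth projective rational surface $X$, the following are equivalent.
\begin{enumerate}
\item $X$ has a full strong exceptional sequence of line bundles.
\item $X$ has a strong exceptional sequence of $\rk K_0(X)$ line bundles.
\item $X$ is $\IP^2$ or a two-step blow-up of a Hirzebruch surface.
\end{enumerate}
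\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ is clear. For $(3)\Rightarrow(1)$, take $(\cO,\cO(1),\cO(2))$ on $\IP^2$; the statement for two-step blow-ups of Hirzebruch surfaces is \cite[Theorem~5.9]{HP2}.

$(2)\Rightarrow(3)$. By Theorem~\ref{thm:nef}, there is a strong sequence with nef distinguished class. By Proposition~\ref{prop:two-steps}, $X$ is a two-step blow-up of a Hirzebruch surface or of $\IP^2$. In the latter case, if $X\neq\IP^2$, we may assume that the first step $X_1\to\IP^2$ blows up at least one point. It then factors through $\IF_1$, and $X\to X_1\to\IF_1$ is a two-step blow-up.
\end{proof}

For weak del Pezzo surfaces, the criterion can be checked on the configuration of negative curves.

\begin{corollary} \label{cor:wdp}
Let $X\neq\IP^2$ be a rational surface without curves of square less than $-2$. Then $X$ has a full strong exceptional sequence of line bundles if and only if it has a ruling $X\to\IP^1$ in which every singular fibre is a chain
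\[ (-2,-1,-2) \qquad\text{or}\qquad (-1,\underbrace{-2,\ldots,-2}_{s},-1) \text{ with } 0\leq s\leq3 . \]
\end{corollary}

\begin{proof}
We list what two steps of blowing up can do to a smooth fibre without creating a curve of square less than $-2$. After the first step, the fibre is $(0)$, $(-1,-1)$ or $(-1,-2,-1)$. The second step blows up at most two points on a $0$-curve, at most one on each $(-1)$-curve, and none on a $(-2)$-curve. The singular fibres so obtained are exactly the stated ones.
\end{proof}

\begin{example}
If $\rk\Pic(X)\geq5$, then a ruling as in the corollary has at least two $(-1)$-curves in its fibres. The weak del Pezzo surfaces of degree $2$ and type $E_7$, and of degree $1$ and type $E_8$, have a single $(-1)$-curve. So they have no full strong exceptional sequence of line bundles.
\end{example}

\subsection{The sequences}

\begin{proposition} \label{prop:augmentation}
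Let $\cL$ be a strong sequence whose distinguished class $N$ is nef. Then $\cL$ can be reordered to a strong sequence whose toric system is a standard augmentation.
\end{proposition}

\begin{proof}
Factor the morphism $X\to X_0$ of Proposition~\ref{prop:two-steps} into blow-ups of single points. Let $R_1,\ldots,R_t$ be the exceptional classes, in the order in which they are created. Suppose that $Y$ admits successive toric blow-downs which contract the classes $R_t,\ldots,R_1$, in this order. Then $R_t$ is an entry of $A$ and also the exceptional curve of the last blow-up, so $A$ is an augmentation. By induction, $A$ arises by augmentations from a toric system on $X_0$. We will reorder $\cL$ to reach this situation.

We use the reflections in those entries of square $-2$ that are orthogonal to $N$; see Subsection~\ref{sub:reordering}. They do not change $N$. The reflection in $e_i-e_{i+1}$ exchanges $e_i$ and $e_{i+1}$, and it fixes $\Pic(Y_0)$ and the other exceptional classes. So by reordering $\cL$, we can renumber the members of each block in any way.

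In types (P), (Q), (S), we number each block in the order in which its members occur in $R_1,\ldots,R_t$. The morphism $Y\to Y_0$ contracts a block in the order $e_r,\ldots,e_1$, and different blocks lie over different points of $Y_0$. Hence it factors as required.

In type (R), we treat the two fibres separately. For an arm of form (b), put $\bar e_i=N-e_i$. We number the block so that $R$ contains $\bar e_1,\ldots,\bar e_s$ and $e_{s+1},\ldots,e_r$ for some $s$, and so that both $\bar e_s,\ldots,\bar e_1$ and $e_{s+1},\ldots,e_r$ are subsequences of $R_1,\ldots,R_t$. The first $s$ entries of the arm, and its last $r-s$ entries, are
\[ \bar e_1,\ \bar e_2-\bar e_1,\ \ldots,\ \bar e_s-\bar e_{s-1}
   \qquad\text{and}\qquad
   e_{s+1}-e_{s+2},\ \ldots,\ e_{r-1}-e_r,\ e_r , \]
and one entry lies between them. So we can contract this fibre of $Y$ from its two ends, in the required order.

For an arm $(N-e_1-e_2,e_2,e_1-e_2)$, the reflections in the two outer entries act transitively on $\{e_1,e_2,\bar e_1,\bar e_2\}$, and they fix the other arm. Two of these four classes lie in $R$, and we can arrange that the one created later is the middle entry $e_2$. Contracting it leaves the fibre $(\bar e_1,e_1)$. One of these two entries is the other member of $R$, so it can be contracted in its turn.

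It remains to inspect the toric system on $X_0$. In types (P) and (S), it is $(N,N,N)$ on $\IP^2$. In type (R), it has the form $(N,\sigma,N,\sigma')$. Here $N$ is nef with $N^2=0$ and $K\cdot N=-2$, so it is the fibre class of a ruling. In type (Q), it is $(\rho,f,N,f)$. Since $-K_{X_0}=2N$ is nef and divisible by $2$, the surface $X_0$ is $\IF_0$ or $\IF_2$. A $(-2)$-curve on $X_0$ would have class $\pm\rho$, and neither is effective because $\rho$ is a segment of square $-2$. So $X_0=\IF_0$, where $f^2=0$ and $K\cdot f=-2$ make $f$ a fibre class.
\end{proof}

\begin{theorem} \label{thm:sequences}
Let $\cL$ be a strong exceptional sequence of $\rk K_0(X)$ line bundles on a rational surface $X$. Then finitely many twists $\TT_{C,a}^{-1}$, followed by a reordering, turn $\cL$ into a sequence whose toric system is a standard augmentation. All intermediate sequences consist of line bundles. In particular, $\cL$ is full.
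\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:nef}, and then Proposition~\ref{prop:augmentation}. The resulting sequence is full by Lemma~\ref{lem:full}. Neither autoequivalences nor reorderings affect fullness.
\end{proof}

\begin{example}
The counterexamples of \cite{EXZ1,EXZ2} to the conjecture on standard augmentations live on weak del Pezzo surfaces of degree $2$. Up to symmetry, they have
\[ (A_1^2,\ldots,A_{10}^2)=(-1,-2,-2,-2,-1,\ -2,\ -2,-1,-2,\ -3) . \]
This is type (R), with one arm of form (b) and one of form (c). By Proposition~\ref{prop:augmentation}, the class $N=A_1+\cdots+A_5$ cannot be nef in these examples. Theorem~\ref{thm:sequences} shows that they are spherical twists of reordered standard augmentations.
\end{example}

\section{A sequence which is not strong} \label{sec:counterexample}

\noindent
The conjecture in \cite[\S4]{Hoch} predicts that every exceptional sequence of line bundles of maximal length on a toric surface can be twisted to one which arises by augmentations. Our counterexample uses two chains of infinitely near points. We cut each chain in half and reassemble the halves crosswise.

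For classes $h$ and $x=(x_1,\ldots,x_4)$, put
\[ \Lambda(x):=(x_1-x_2-x_3,\ x_3-x_4,\ x_4,\ x_2-x_3-x_4,\ h-x_1-x_2) . \]
Let $B(x,y)$ be the cycle of length $11$ formed by $h-x_1-y_1$, then $\Lambda(x)$, and then $\Lambda(y)$ read backwards. Let $X$ be the toric surface whose invariant curves have the classes
\[ B\big((e_1,e_2,e_3,e_4),(e_5,e_6,e_7,e_8)\big) . \]
It is obtained from $\IP^2$, with line class $h$, by four toric blow-ups over a fixed point $p$, with exceptional classes $e_1,\ldots,e_4$, and four over another fixed point $q$, with exceptional classes $e_5,\ldots,e_8$. Shifting all indices by $2$ modulo $8$, we define
\[ A:=B\big((e_3,e_4,e_5,e_6),(e_7,e_8,e_1,e_2)\big), \qquad L_i:=\cO(A_1+\cdots+A_{i-1}) . \]

\begin{proposition} \label{prop:counterexample}
The sequence $\cL=(L_1,\ldots,L_{11})$ is exceptional, of length $\rk K_0(X)$. If an exceptional sequence of line bundles arises from $\cL$ by twists $\TT_{C,a}^{\pm1}$ and a reordering, then no entry of its toric system is the class of a $(-1)$-curve. In particular, that toric system is not an augmentation.
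\end{proposition}

\begin{proof}
Let $G$ be the sum of at least one and at most ten cyclically consecutive entries of $A$. We claim that $-G$ is not effective. If $h\cdot G>0$, this holds because $h$ is nef. Otherwise, $G$ is a sum of consecutive entries among the first four of some $\Lambda(x)$, so it is one of
\begin{gather*}
 x_1-x_2-x_3,\quad x_1-x_2-x_4,\quad x_1-x_2,\quad x_1-x_3-x_4, \\
 x_2-x_4,\quad x_2-x_3,\quad x_2-x_3-x_4,\quad x_3-x_4,\quad x_3,\quad x_4 .
\end{gather*}
In $A$, each of $(x_1,x_2)$ and $(x_3,x_4)$ is a pair $(e_{2i-1},e_{2i})$. One pair lies over $p$ and the other over $q$. Split $G$ accordingly into two summands. By the list, one summand is $e_{2i-1}$, $e_{2i}$ or $e_{2i-1}-e_{2i}$ for some $i$, so it is effective and non-zero. On the other hand, a divisor in $|{-G}|$ would be supported over $p$ and $q$, and then the negatives of both summands would be effective or zero. This proves the claim.

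The index shift is an isometry fixing $K$, and it takes the class of a chain of invariant curves to $G$. Hence $\chi(-G)=0$. By the claim for $G$ and for the complementary sum $-K-G$, we have $h^0(-G)=0$ and $h^2(-G)=h^0(K+G)=0$. So $-G$ has no cohomology, and $\cL$ is exceptional.

Let $W\cong(\IZ/2)^4$ be the group generated by the reflections in $e_{2i-1}-e_{2i}$, for $i=1,\ldots,4$. Curves of negative square on a toric surface are invariant, so the $(-2)$-curves of $X$ are $e_3-e_4$ and $e_7-e_8$. By Lemma~\ref{lem:twist}~(2), a composition of twists changes $A$ by an element of $W$, whether or not the intermediate objects are line bundles.

A reordering which is again exceptional is a composition of exchanges of completely orthogonal neighbours. By \eqref{eq:RR}, such neighbours differ by an entry of square $-2$, and the exchange applies the reflection in this entry. For $w\in W$, the entries of $wA$ of square $-2$ are $\pm(e_1-e_2)$ and $\pm(e_5-e_6)$. So every toric system in question is $wA$ for some $w\in W$.

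Finally, we compare
\[ \begin{array}{llllll}
 \text{entries of $A$ of square $-1$:} & e_6, & e_2, & h-e_3-e_7, & h-e_3-e_4, & h-e_7-e_8; \\
 \text{$(-1)$-curves of $X$:}          & e_4, & e_8, & h-e_1-e_5, & h-e_1-e_2, & h-e_5-e_6.
\end{array} \]
No element of $W$ takes a class of the first row to a class of the second row.
\end{proof}

\begin{remark}
In \cite{Hoch}, fullness of all such sequences on toric surfaces is stated as a consequence of the conjecture. The proposition does not contradict that weaker statement.
\end{remark}

\appendix

\section{Twists along $(-2)$-curves} \label{app:twists}

\noindent
If $C\subset X$ is a $(-2)$-curve and $a\in\IZ$, then $S=\cO_C(a)$ is a spherical object. By \cite{ST}, it defines an autoequivalence $\TT_{C,a}$ of $\Db(X)$. For each object $M$, there are exact triangles
\begin{gather*}
  \Hom^\bullet(S,M)\otimes S\to M\to\TT_{C,a}(M), \\
  \TT_{C,a}^{-1}(M)\to M\to\Hom^\bullet(M,S)^*\otimes S ,
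\end{gather*}
given by evaluation and coevaluation. The following facts are standard; see also \cite[\S3]{Hoch}.

\begin{lemma} \label{lem:twist}
Let $C$ be a $(-2)$-curve and $a\in\IZ$.
\begin{enumerate}
\item Let $L$ be a line bundle. If $L\cdot C=a+1$, then $\TT_{C,a}^{-1}(L)\cong L$. If $L\cdot C=a$, then $\TT_{C,a}^{-1}(L)\cong L(-C)$.
\item The functors $\TT_{C,a}^{\pm1}$ preserve ranks. For objects $M,M'$ of equal rank, they change $c_1(M')-c_1(M)$ by the reflection $s_C$.
\end{enumerate}
In particular, if all line bundles of an exceptional sequence with toric system $A$ have degree $a$ or $a+1$ on $C$, then $\TT_{C,a}^{-1}$ takes it to a sequence of line bundles with toric system $s_CA$.
\end{lemma}

\begin{proof}
(1) We have $\Hom^\bullet(L,S)=H^\bullet(\IP^1,\cO(a-L\cdot C))$. This vanishes in the first case. In the second case, it is $\kk$ in degree zero, and coevaluation is the restriction $L\to L|_C$.

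(2) The sheaf $S$ has rank zero and $c_1(S)=C$. A class $x\in K_0(X)$ of rank zero has $\chi(S,x)=\chi(x,S)=-C\cdot c_1(x)$. Apply the triangles to $x=[M']-[M]$.

For the entry $A_n$ in the last claim, note that $s_C(K)=K$.
\end{proof}

\section{Fullness of augmentations} \label{app:full}

\noindent
We recall the argument for the following result, which is \cite[Proposition~5.5]{HP2}.

\begin{lemma} \label{lem:full}
An exceptional sequence of line bundles whose toric system is a standard augmentation is full.
\end{lemma}

\begin{proof}
Replacing $(L_1,\ldots,L_n)$ by $(L_2,\ldots,L_n,L_1(-K))$ rotates the toric system. The new sequence is exceptional by Serre duality. It is full if and only if the old one is, because the Serre functor identifies the two orthogonal complements of $\langle L_2,\ldots,L_n\rangle$. So we may rotate freely, and tensor by a line bundle to have $L_1=\cO$.

On $\IP^2$, we then have Beilinson's sequence. On a Hirzebruch surface, we have $(\cO,\cO(f),\cO(\sigma+f),\cO(\sigma+2f))$ with $\sigma\cdot f=1$, which is full by the projective bundle formula of \cite{Orlov}.

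Now let $A$ be an augmentation of $A'$ along $\pi\colon X\to X'$, rotated so that $A_1=E$. Then $L_2=\cO(E)$, and $L_1,L_3,\ldots,L_n$ are the pull-backs of an exceptional sequence on $X'$ with toric system $A'$. By induction, they generate $\pi^*\Db(X')$. The cokernel of $L_1\to L_2$ is $\cO_E(-1)$. Together with $\pi^*\Db(X')$, it generates $\Db(X)$, by the blow-up formula of \cite{Orlov}.
\end{proof}

\end{document}
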